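\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{\bf Global stability of an interacting ghost \\ in relativistic field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit a Lorentz-invariant Lagrangian theory of scalar fields in $1+1$ dimensions in which a field of
negative kinetic energy interacts resonantly with ordinary fields, and yet every finite-energy solution,
on the line or on a circle, is bounded for all time. The proof uses a second conserved energy, which is
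positive although the Hamiltonian is indefinite. We also obtain orbital stability of kinks of negative mass,
and Lyapunov stability of the vacuum in an interacting higher-derivative theory of one scalar field.
\end{abstract}

\section{Introduction}

A ghost is a field whose kinetic energy has the wrong sign. Ghosts are present in non-degenerate
higher-derivative theories \cite{PU,Woodard}, in quadratic gravity \cite{Stelle}, and in phantom models of dark
energy \cite{CJM}. The Hamiltonian of such a theory is indefinite, so its conservation gives no bound on solutions.
The standard objection to these theories is that any interaction lets the ghost and the ordinary fields
acquire unlimited energies of opposite signs \cite{Woodard}.

For finitely many degrees of freedom, this runaway need not occur. Deffayet, Mukohyama and Vikman \cite{DMV}
found an oscillator coupled to a ghost oscillator for which all motions are bounded, and larger classes were found
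in \cite{DHMV1}. Less is known for fields. Gross {\em et al.} \cite{GSTZ} argued that resonances among
infinitely many modes restore the runaway. Simulations in $1+1$ dimensions show that it can be very slow \cite{DHMV2}.
Dispersive decay can prevent it for small localized data \cite{Held}, but there is no such decay on a compact space
or at positive energy density. The ``benign'' ghosts of Smilga and Damour \cite{Smilga,DS} are only required not
to blow up in finite time. The stable interactions of Kaparulin {\em et al.} \cite{KLS} are not obtained by
adding interaction terms to the ghost Lagrangian.

These works leave open the following question. {\em Is there a local, Lorentz-invariant Lagrangian theory of scalar fields
in which a ghost interacts with ordinary fields and no solution runs away?} We show that there is one in $1+1$ dimensions.
We know of no earlier example.

Let $\eta = \diag(1,1,-1)$ and let $G$ be the identity component of the group of real matrices with $g^T \eta g = \eta$.
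We write elements of its Lie algebra as
\begin{equation}
\label{algebra}
X = x_0 X_0 + x_1 X_1 + x_2 X_2 =
\begin{pmatrix} 0 & -x_0 & x_1 \\ x_0 & 0 & x_2 \\ x_1 & x_2 & 0 \end{pmatrix}.
\end{equation}
Put $\langle X,Y \rangle = \frac12 \tr (XY)$, so that $\langle X,X\rangle = -x_0^2 + x_1^2 + x_2^2$,
and put $|X|^2 = x_0^2 + x_1^2 + x_2^2$. The polar decomposition
\begin{equation}
\label{polar}
g = e^{\chi X_0} \Lambda(\phi), \qquad \Lambda(\phi) = e^{\phi_1 X_1 + \phi_2 X_2},
\end{equation}
identifies $G$ with $S^1 \times \R^2$. A map $g(t,x)$ therefore amounts to three real scalar fields
$\Phi = (\chi,\phi_1,\phi_2)$, the first of which is an angle. Fix
$$
A = \diag(a_1,a_2,0), \quad B = \diag(b_1,b_2,0), \qquad a_1 > a_2 > 0, \quad b_1 > b_2 > 0.
$$
With $\partial_{\pm} = \partial_t \pm \partial_x$ and $\Box = \partial_+ \partial_-$, the Lagrangian is
\begin{equation}
\label{Lagrangian}
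\mathcal{L} = \tfrac12 \langle g^{-1} \partial_+ g, g^{-1} \partial_- g \rangle + \beta(g_t,g_x) - V(g),
\qquad V(g) = \tfrac12 \tr \left( A g^{-1} B g - AB \right).
\end{equation}
Here $\beta$ is a two-form on $G$ whose differential is the invariant three-form $\langle X,[Y,Z] \rangle$.
It exists because $S^1 \times \R^2$ has no third cohomology, and it gives the Wess--Zumino term of \cite{Witten}.
The action is local and invariant under translations and Lorentz boosts. Up to a total derivative, the quadratic part of
$\mathcal{L}$ at the vacuum $\Phi = 0$ is
$$
\tfrac12 \sum_{i=1}^2 \left( \partial_+ \phi_i \, \partial_- \phi_i - m_i^2 \phi_i^2 \right)
- \tfrac12 \left( \partial_+ \chi \, \partial_- \chi - m_0^2 \chi^2 \right),
$$
where $m_i^2 = a_i b_i$ and $m_0^2 = (a_1-a_2)(b_1-b_2)$. Thus $\phi_1,\phi_2$ are ordinary massive fields and $\chi$ is a massive ghost.
In terms of
$$
J = g^{-1} \partial_+ g, \qquad K = (\partial_- g) g^{-1}, \qquad S = g^{-1} B g,
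$$
the Euler--Lagrange equation reads
\begin{equation}
\label{EL}
\partial_- J + [A,S] = 0.
\end{equation}
By a solution we mean $\Phi \in C(\R;H^1_{\rm loc}) \cap C^1(\R;L^2_{\rm loc})$ with $\Box \Phi \in L^2_{\rm loc}(\R^2)$.

Let $j_i$ and $k_i$ be the components of $J$ and $K$ in (\ref{algebra}). Let $\Omega$ be the circle $\R/\ell\Z$ if $g$ is
$\ell$-periodic, or the line $\R$, in which case we set $\ell = \infty$. The Hamiltonian
\begin{equation}
\label{H}
H = \int_{\Omega} \left[ \tfrac14 \left( j_1^2 + j_2^2 + k_1^2 + k_2^2 - j_0^2 - k_0^2 \right) + V(g) \right] dx
\end{equation}
takes all real values already on data with $\Phi = 0$. A runaway means unbounded growth of the
energy with all terms counted positively:
\begin{equation}
\label{E}
E = \int_{\Omega} e \, dx, \qquad e = |J|^2 + |K|^2 + \sin^2 \chi + \sinh^2 |\phi|.
\end{equation}

Our method comes from the work of Pelinovsky and Shimabukuro \cite{PS} on the massive Thirring model.
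They replace an indefinite Hamiltonian by another conserved quantity, generated by the Lax pair, whose leading part is positive.
For equation (\ref{EL}), the Lax pair generates
\begin{equation}
\label{N}
N = \int_{\Omega} n \, dx, \qquad
n = \sum_{i=1}^2 \left( \frac{j_i^2}{a_i} + \frac{k_i^2}{b_i} + b_i g_{i3}^2 + a_i g_{3i}^2 \right).
\end{equation}
For a large constant $\gamma$, the functional $R_{\gamma} = \gamma N - 4H$ turns out to be comparable to $E$ on the whole phase space.
This leads to our main theorem.

\begin{theorem}
\label{theorem-main}
For all initial data $(\Phi,\Phi_t) \in H^1_{\rm loc} \times L^2_{\rm loc}$, equation (\ref{EL}) has a unique global solution.
There is a constant $C$, depending only on $A$ and $B$, such that
\begin{equation}
\label{local-bound}
\int_{x_1}^{x_2} e(t,x) \, dx \leq C \int_{x_1 - |t|}^{x_2 + |t|} e(0,x) \, dx
\end{equation}
for all $t \in \R$ and $x_1 < x_2$. On the line and on every circle,
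\begin{equation}
\label{global-bound}
E(t) \leq C E(0), \qquad \big\| \cosh |\phi(t)| - 1 \big\|_{L^{\infty}} \leq C (1 + \ell^{-1}) E(0), \qquad t \in \R.
\end{equation}
Moreover, the vacuum is Lyapunov stable in $H^1(\Omega) \times L^2(\Omega)$: data of sufficiently small norm $\delta$
give solutions of norm $O(\delta)$ uniformly in time.
\end{theorem}

The bounds (\ref{local-bound}) and (\ref{global-bound}) require no smallness. On a circle, all higher Sobolev norms are
bounded as well (Theorem \ref{theorem-higher}). The theory has kinks of negative mass, and they are orbitally stable
(Theorem \ref{theorem-kink}). The ghost is not a decoupled field in disguise: if $a_1 b_2 \neq a_2 b_1$,
the ordinary fields excite it resonantly, and no near-identity change of variables removes the coupling
(Proposition \ref{prop-resonance}).

Several ingredients are known. The proof in \cite{DMV} also rests on a second integral of motion.
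Equation (\ref{EL}) is a non-abelian affine Toda equation \cite{LS}. It is a non-compact real form of a symmetric space
sine-Gordon theory of Fern\'andez-Pousa {\em et al.} \cite{FGHM}, who take compact groups in order to have positive kinetic energy.
The conservation laws of such equations come from the standard construction of \cite{DrS}, and $N$ is analogous to a Manley--Rowe
invariant of three-wave interactions. Our contribution is the choice of a real form and of an ordering of the parameters
for which these laws are coercive, together with the resulting stability theorems.

The same method applies to the class of theories simulated in \cite{DHMV2}, which have one ordinary field, one ghost,
constant kinetic terms and a potential. We give a potential for which the vacuum is Lyapunov stable on the line and on every circle
(Theorem \ref{theorem-Toda}). It yields an interacting Pais--Uhlenbeck field with a stable vacuum (Corollary \ref{cor-PU}).

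All results here are classical, and they concern special Lagrangians in one space dimension. We do not settle the question
in higher dimensions. Proposition \ref{prop-nogo} shows that a functional of the type $R_{\gamma}$ cannot be used there.

Section 2 contains the global bounds, and Section 3 treats the kinks. Section 4 examines the coupling of the ghost.
Section 5 deals with constant kinetic terms and higher derivatives. The higher conserved quantities are constructed in Appendix A,
and two standard results are stated in Appendix B.

\section{Global bounds on solutions of arbitrary size}

We first check that (\ref{EL}) is the Euler--Lagrange equation. Put $J_t = g^{-1} g_t$ and $J_x = g^{-1} g_x$ in this paragraph only,
and let $\delta g = g \xi$ with $\xi$ compactly supported. Using $\partial_t J_x - \partial_x J_t + [J_t,J_x] = 0$,
we find that the three terms of (\ref{Lagrangian}) vary, up to total derivatives, by
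$$
-\langle \xi, \partial_- J + [J_t,J_x] \rangle, \qquad \langle \xi,[J_t,J_x] \rangle, \qquad -\langle \xi,[A,S] \rangle.
$$
Their sum gives (\ref{EL}). Since $\partial_+ K = g (\partial_- J) g^{-1}$, an equivalent form is
\begin{equation}
\label{EL-K}
\partial_+ K = [B, g A g^{-1}].
\end{equation}
Hence the substitution
\begin{equation}
\label{mirror}
g(t,x) \mapsto g(t,-x)^{-1}, \qquad A \leftrightarrow B
\end{equation}
maps solutions to solutions. It exchanges $J$ with $-K$ and preserves $V$.

\begin{lemma}
\label{lemma-laws}
Smooth solutions of (\ref{EL}) satisfy
\begin{equation}
\label{law-H}
\partial_- \langle J,J \rangle + 2 \partial_+ V = 0, \qquad \partial_+ \langle K,K \rangle + 2 \partial_- V = 0,
\end{equation}
\begin{equation}
\label{law-N}
\partial_- \sum_{i=1}^2 \frac{j_i^2}{a_i} + \partial_+ \sum_{i=1}^2 b_i g_{i3}^2 = 0, \qquad
\partial_+ \sum_{i=1}^2 \frac{k_i^2}{b_i} + \partial_- \sum_{i=1}^2 a_i g_{3i}^2 = 0.
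\end{equation}
\end{lemma}

\begin{proof}
From $\partial_+ S = [S,J]$ we get $\partial_+ V = \langle J,[A,S] \rangle = -\langle J, \partial_- J \rangle$,
which is the first identity in (\ref{law-H}). Since $g^{-1} = \eta g^T \eta$ and $\eta B = B$, we have $S = \eta g^T B g$.
In components, (\ref{EL}) becomes
\begin{equation}
\label{components}
\partial_- j_0 = (a_1 - a_2) S_{21}, \qquad
\partial_- j_l = -a_l S_{l3} = -a_l \sum_{i=1}^2 b_i g_{il} g_{i3}, \quad l = 1,2.
\end{equation}
The relation $\partial_+ g = gJ$ gives $\partial_+ g_{i3} = g_{i1} j_1 + g_{i2} j_2$. Therefore
$$
\partial_+ \sum_{i=1}^2 b_i g_{i3}^2 = 2 \sum_{l=1}^2 j_l S_{l3} = -\partial_- \sum_{l=1}^2 \frac{j_l^2}{a_l}.
$$
The other two identities follow by (\ref{mirror}), because $(g^{-1})_{i3} = -g_{3i}$ for $i = 1,2$.
\end{proof}

The density of $R_{\gamma} = \gamma N - 4H$ is $\rho = P_+ + U_+ + P_- + U_-$, where
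\begin{align*}
P_+ &= j_0^2 + \sum_{i=1}^2 \Big( \frac{\gamma}{a_i} - 1 \Big) j_i^2, &
U_+ &= \gamma \sum_{i=1}^2 b_i g_{i3}^2 - 2V, \\
P_- &= k_0^2 + \sum_{i=1}^2 \Big( \frac{\gamma}{b_i} - 1 \Big) k_i^2, &
U_- &= \gamma \sum_{i=1}^2 a_i g_{3i}^2 - 2V.
\end{align*}
By Lemma \ref{lemma-laws},
\begin{equation}
\label{balance}
\partial_t \rho + \partial_x f = 0, \qquad f = -P_+ + U_+ + P_- - U_-.
\end{equation}

\begin{lemma}
\label{lemma-coercive}
Let $\gamma \geq 3 a_1 b_1/\min(a_2,b_2)$. There is $C = C(A,B,\gamma)$ such that
$$
C^{-1} e \leq \rho \leq C e, \qquad |f| \leq \rho
$$
for all values of $g$, $J$ and $K$.
\end{lemma}

\begin{proof}
By (\ref{polar}),
\begin{equation}
\label{entries}
g_{33} = \cosh|\phi|, \qquad g_{13}^2 + g_{23}^2 = g_{31}^2 + g_{32}^2 = \sinh^2|\phi|.
\end{equation}
The upper left $2 \times 2$ block of $g$ equals $r + z \, r \phi \phi^T/|\phi|^2$, where $r$ is the rotation by $\chi$
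and $z = \cosh|\phi| - 1$. The two summands have Hilbert--Schmidt norms $\sqrt2$ and $z$. Hence
$$
\sum_{i,l=1}^2 |g_{il}^2 - r_{il}^2| \leq z (z + 2\sqrt2) \leq 2 z(z+2) = 2 \sinh^2|\phi|.
$$
We have $2V = \sum_{i,l \leq 2} b_i a_l g_{il}^2 - a_1 b_1 - a_2 b_2$. With $r_{il}$ in place of $g_{il}$, this expression equals
$-m_0^2 \sin^2\chi$. Consequently,
\begin{equation}
\label{V-bound}
|2V + m_0^2 \sin^2 \chi| \leq 2 a_1 b_1 \sinh^2|\phi|.
\end{equation}
By (\ref{entries}), (\ref{V-bound}) and the choice of $\gamma$,
$$
U_{\pm} \geq m_0^2 \sin^2\chi + a_1 b_1 \sinh^2|\phi|, \qquad P_+ \geq |J|^2, \qquad P_- \geq |K|^2.
$$
This gives the lower bound for $\rho$. It also gives $|f| \leq \rho$, since all four terms are non-negative.
The upper bound follows from (\ref{entries}) and (\ref{V-bound}).
\end{proof}

Two further facts convert these quantities into bounds on the fields. First, $g_x = \frac12(gJ - Kg)$ gives
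$$
\partial_x g_{33} = \tfrac12 \left( g_{31} j_1 + g_{32} j_2 - k_1 g_{13} - k_2 g_{23} \right).
$$
Thus $|\partial_x g_{33}| \leq Cn$, while $0 \leq g_{33} - 1 \leq Cn$ by (\ref{entries}). The embedding $W^{1,1} \subset L^{\infty}$ yields
\begin{equation}
\label{sup}
\tfrac12 \| \phi \|_{L^{\infty}}^2 \leq \big\| \cosh|\phi| - 1 \big\|_{L^{\infty}} \leq C(1 + \ell^{-1}) N, \qquad N \leq CE.
\end{equation}
Second, differentiation of (\ref{polar}) gives
\begin{equation}
\label{frames}
\begin{aligned}
J &= (\partial_+ \chi) \Lambda^{-1} X_0 \Lambda + \Lambda^{-1} \partial_+ \Lambda =: M_+(\phi) \partial_+ \Phi, \\
e^{-\chi X_0} K e^{\chi X_0} &= (\partial_- \chi) X_0 + (\partial_- \Lambda) \Lambda^{-1} =: M_-(\phi) \partial_- \Phi.
\end{aligned}
\end{equation}
In the basis (\ref{algebra}), the matrices $M_{\pm}(\phi)$ are smooth, invertible and independent of $\chi$, and $M_{\pm}(0) = I$.
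Conjugation by $e^{\chi X_0}$ preserves $k_0$ and $k_1^2 + k_2^2$. So, when $\phi$ is bounded, $|J|^2 + |K|^2$ is comparable to
$|\Phi_t|^2 + |\Phi_x|^2$.

\begin{proof}[Proof of Theorem \ref{theorem-main}]
By (\ref{frames}), equation (\ref{EL}) has the form covered by Theorem A in Appendix B.
Take first data in $H^1(\R) \times L^2(\R)$. For smooth solutions, we integrate (\ref{balance}) over the trapezoid
with lightlike sides whose top is $[x_1,x_2]$ at time $t$. Since $|f| \leq \rho$, the integral of $\rho$ over the top
does not exceed its integral over the base. Lemma \ref{lemma-coercive} then gives (\ref{local-bound}).
By approximation, (\ref{local-bound}) holds for $H^1 \times L^2$ solutions on their interval of existence,
and so does Lemma \ref{lemma-laws} in the sense of distributions.

In particular, $E(t) \leq CE(0)$. By (\ref{sup}) and (\ref{frames}), the norms $\| \phi \|_{L^{\infty}}$,
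$\| \Phi_t \|_{L^2}$ and $\| \Phi_x \|_{L^2}$ stay bounded, so $\| \Phi \|_{L^2}$ grows at most linearly.
The existence time in Theorem A depends only on the $H^1 \times L^2$ norm, hence the solution is global.

For data in $H^1_{\rm loc} \times L^2_{\rm loc}$, we cut them off outside larger and larger intervals. By finite speed of propagation,
the resulting solutions agree on larger and larger regions. They define the unique global solution, which satisfies (\ref{local-bound}).
Periodicity of $g$ is preserved by uniqueness. Applying (\ref{local-bound}) to $p$ periods, dividing by $p$ and letting $p \to \infty$,
we obtain $E(t) \leq CE(0)$ on the circle. The second bound in (\ref{global-bound}) follows from (\ref{sup}).

Finally, let the data have small norm $\delta$ in $H^1(\Omega) \times L^2(\Omega)$. Then $E(t) = O(\delta^2)$ for all $t$.
By (\ref{sup}) and (\ref{frames}), the $L^2$ norms of $\phi$, $\sin\chi$, $\Phi_t$ and $\Phi_x$ are $O(\delta)$.
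Hence $\| \sin \chi \|_{L^{\infty}} < 1/2$ for all $t$. Since $\chi$ is continuous and initially small, $|\chi| < \pi/6$ everywhere.
Thus $|\chi| \leq 2|\sin\chi|$ and $\| \chi \|_{L^2} = O(\delta)$.
\end{proof}

\begin{remark}
The bound (\ref{local-bound}) applies to a gas of waves that fills the line, which is the situation discussed in \cite{GSTZ}.
If the data are random, with a translation-invariant law and $\mathbb{E}\, e(0,x) < \infty$, then letting $x_2 - x_1 \to \infty$ shows
that the mean of $e$ never exceeds $C$ times its initial value.
\end{remark}

The next theorem excludes a cascade to high frequencies.

\begin{theorem}
\label{theorem-higher}
Let $\Omega$ be a circle and let $s \geq 1$ be an integer. If $(J,K) \in H^s(\Omega)$ at $t = 0$, then
$\sup_{t \in \R} \| (J,K)(t) \|_{H^s}$ is bounded in terms of $A$, $B$, $\ell$, $s$ and $\| (J,K)(0) \|_{H^s}$.
\end{theorem}

\begin{proof}
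By approximation, we may assume that the solution is smooth. Write $Z = (J,K) \in \R^6$ and consider monomials
\begin{equation}
\label{monomial}
c(g) \, \partial_x^{i_1} Z_{\alpha_1} \cdots \partial_x^{i_d} Z_{\alpha_d},
\end{equation}
where $c$ is a polynomial in the entries of $g$. We call $d$ the degree and $w = d + i_1 + \dots + i_d$ the weight.
By Theorem \ref{theorem-main}, $\| g \|_{L^{\infty}}$ and $\| Z \|_{L^2}$ are bounded for all time in terms of $E(0)$.
Constants in this proof, and hence the bound asserted in the theorem, are also allowed to depend on $E(0)$.

Appendix A provides a conserved quantity
\begin{equation}
\label{Is}
I_s = \frac{\| \partial_x^s j_0 \|_{L^2}^2}{(a_1-a_2)^{2s+1}} + \frac{\| \partial_x^s j_1 \|_{L^2}^2}{a_1^{2s+1}}
+ \frac{2\| \partial_x^s j_2 \|_{L^2}^2}{a_2^{2s+1}} + \int_{\Omega} r_s \, dx,
\end{equation}
where $r_s$ is a sum of monomials that have either $w = 2s+2$ and $d \geq 3$, or $w \leq 2s$.
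The symmetry (\ref{mirror}) gives a similar quantity $\tilde{I}_s$ with $K$ in place of $J$.

Since $g_x = \frac12(gJ - Kg)$, integration by parts preserves the weight and does not lower the degree.
Every monomial in $r_s$ has $i_1 + \dots + i_d \leq 2s-1$. We can therefore integrate by parts until no factor carries more than $s$ derivatives.
Monomials with $d \leq 1$ then contribute at most $C(1 + \| Z \|_{H^s})$.
If $d \geq 2$, we put the two factors of highest order in $L^2$. The others have order at most $s-1$, and we put them in $L^{\infty}$.
The interpolation inequalities
$$
\| \partial_x^i Z \|_{L^2} \leq C \| Z \|_{H^s}^{i/s}, \qquad \| \partial_x^i Z \|_{L^{\infty}} \leq C \| Z \|_{H^s}^{(i + 1/2)/s}
$$
bound the integral by $C\| Z \|_{H^s}^{\sigma}$ with $\sigma = (w - 1 - d/2)/s \leq 2 - 1/(2s)$. Thus $I_s + \tilde{I}_s$
differs from a quantity comparable to $\| \partial_x^s Z \|_{L^2}^2$ by at most $C(1 + \| Z \|_{H^s})^{2 - 1/(2s)}$.
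Its conservation bounds $\| Z \|_{H^s}$.
\end{proof}

\section{$H^1$ orbital stability of ghost kinks}

For $\phi = 0$, equation (\ref{EL}) reduces to the sine-Gordon equation $\Box \chi + m_0^2 \sin\chi \cos\chi = 0$.
On the line, the Hamiltonian then equals $-H_{\rm sG}$, where
$$
H_{\rm sG} = \frac12 \int_{\R} \left( \chi_t^2 + \chi_x^2 + m_0^2 \sin^2 \chi \right) dx.
$$
The kink
$$
\Phi_* = (\chi_*,0,0), \qquad \chi_*(x) = 2 \arctan e^{m_0 x},
$$
is a static solution with $H = -2m_0$. Conservation of $H$ would allow it to accelerate while emitting waves of positive energy.
Define the distance to its orbit by
$$
D = \inf_{y \in \R} \| (\Phi - \Phi_*(\cdot + y), \Phi_t) \|_{H^1 \times L^2}.
$$

\begin{theorem}
\label{theorem-kink}
There are $\gamma, \varepsilon, C > 0$ such that
\begin{equation}
\label{kink-coercive}
C^{-1} D^2 \leq R_{\gamma} - 8 m_0 \leq C D^2 \qquad \mbox{whenever } D \leq \varepsilon.
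\end{equation}
Consequently, every solution with $D(0)$ sufficiently small satisfies $D(t) \leq C D(0)$ for all $t \in \R$.
\end{theorem}

The proof reduces to the sine-Gordon equation through the following lemma.

\begin{lemma}
\label{lemma-kink}
If $D \leq 1$, then
$$
C^{-1} \| (\phi,\phi_t) \|_{H^1 \times L^2}^2 \leq N \leq C \| (\phi,\phi_t) \|_{H^1 \times L^2}^2, \qquad |H + H_{\rm sG}| \leq C N.
$$
\end{lemma}

\begin{proof}
The assumption bounds $\| \phi \|_{L^{\infty}}$ and $\| \partial_{\pm} \Phi \|_{L^2}$. By (\ref{frames}),
$$
\big| |(j_1,j_2)| - |\partial_+ \phi| \big| \leq C |\phi| |\partial_+ \Phi|, \qquad
\big| |(k_1,k_2)| - |\partial_- \phi| \big| \leq C |\phi| |\partial_- \Phi|.
$$
The right-hand sides have $L^2$ norms at most $C \| \phi \|_{L^{\infty}}$. This is bounded by $C \| \phi \|_{H^1}$, and
also by $C N^{1/2}$ in view of (\ref{sup}). The terms of $n$ without derivatives are comparable to $|\phi|^2$ by (\ref{entries}).
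The two bounds for $N$ follow.

Next, (\ref{frames}) gives
$$
\langle J,J \rangle = -(\partial_+ \chi)^2 + 2 (\partial_+ \chi) \langle X_0, (\partial_+ \Lambda) \Lambda^{-1} \rangle + O(|\partial_+ \phi|^2),
$$
and the same formula holds for $\langle K,K \rangle$ with $\partial_-$. Since $X_0$ is orthogonal to $X_1$ and $X_2$, we have
$\langle X_0, (\partial_{\pm} \Lambda) \Lambda^{-1} \rangle = O(|\phi| |\partial_{\pm} \phi|)$. Together with (\ref{V-bound}), this yields
$$
|H + H_{\rm sG}| \leq C \sum_{\pm} \left( \| \partial_{\pm} \chi \|_{L^2} \| \phi \|_{L^{\infty}} \| \partial_{\pm} \phi \|_{L^2}
+ \| \partial_{\pm} \phi \|_{L^2}^2 \right) + C \| \phi \|_{L^2}^2 \leq CN.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-kink}]
We write
$$
R_{\gamma} - 8m_0 = 4(H_{\rm sG} - 2m_0) + \big[ \gamma N - 4(H + H_{\rm sG}) \big].
$$
For large $\gamma$, the bracket is comparable to $\| (\phi,\phi_t) \|^2_{H^1 \times L^2}$ by Lemma \ref{lemma-kink}.
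The first term is comparable to the remaining part of $D^2$ by Theorem B in Appendix B. This proves (\ref{kink-coercive}).

If $D(0) < \infty$, then $E(0) < \infty$. The densities and fluxes in Lemma \ref{lemma-laws} are bounded by $Ce$, so $R_{\gamma}$ is conserved.
By (\ref{local-bound}), the tails of $e(t,\cdot)$ are small uniformly on bounded time intervals. Hence $(\Phi - \Phi_*,\Phi_t)$
is continuous in time with values in $H^1(\R) \times L^2(\R)$, and $D(t)$ is continuous.
As long as $D(t) \leq \varepsilon$, (\ref{kink-coercive}) gives $D(t) \leq C D(0)$. If $C D(0) < \varepsilon$, this holds for all $t$ by continuity.
\end{proof}

\section{Coupling of the ghost to the ordinary fields}

Two independent stable theories, taken with opposite signs and written in complicated variables, would give a trivial example of a stable ghost.
In such an example, the states in which the ghost is not excited form an invariant manifold. We show that (\ref{EL}) has no such manifold.

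\begin{proposition}
\label{prop-resonance}
Let $a_1 b_2 \neq a_2 b_1$. There is a circle $\Omega$ such that, for every integer $s \geq 3$, the flow of (\ref{EL}) on
$H^s(\Omega) \times H^{s-1}(\Omega)$ has no locally invariant manifold of the form
$(\chi,\chi_t) = h(\phi,\phi_t)$ with $h \in C^2$, $h(0) = 0$ and $h'(0) = 0$.
In particular, no $C^2$ change of phase space variables that is tangent to the identity at the vacuum decouples the ghost.
\end{proposition}

\begin{proof}
From $\partial_+ S = [S,J]$ and $S_{31} = -S_{13}$ we get
$$
\partial_+ S_{21} = j_0 (S_{22} - S_{11}) + j_1 S_{23} + j_2 S_{13}.
$$
Combined with (\ref{components}), this gives the exact equation
\begin{equation}
\label{j0}
\Box j_0 + (a_1 - a_2)(S_{11} - S_{22}) j_0 = -(a_1 - a_2) \left( \frac{j_1 \partial_- j_2}{a_2} + \frac{j_2 \partial_- j_1}{a_1} \right).
\end{equation}
Put $\mu = \sqrt{b_2/a_2}$ and
$$
\vartheta_i = \frac{\mu a_i}{2}(t+x) + \frac{b_i}{2\mu}(t-x), \qquad \psi_i = \frac{\sin \vartheta_i}{\mu a_i}, \qquad i = 1,2.
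$$
Then $(\Box + m_i^2) \psi_i = 0$. The phase $\vartheta_2$ is independent of $x$, and $\vartheta_1$ has the wave number
$\kappa = (\mu a_1 - b_1/\mu)/2 \neq 0$. We take $\ell = 2\pi/|\kappa|$.

Suppose that the manifold exists, and take the solution on it with $(\phi,\phi_t) = \epsilon (\psi,\psi_t)$ at $t = 0$.
The equation is semilinear and $H^{s-1}$ is an algebra, so the flow is smooth near the vacuum on bounded time intervals.
On such intervals $\phi = \epsilon \psi + O(\epsilon^2)$, and invariance gives
$$
(\chi,\chi_t) = \tfrac12 \epsilon^2 h''(0)[(\psi,\psi_t),(\psi,\psi_t)] + o(\epsilon^2).
$$
The coefficient of $\epsilon^2$ is bounded uniformly for $t \in \R$. By (\ref{frames}),
$j_i = \epsilon \cos\vartheta_i + O(\epsilon^2)$ for $i = 1,2$, and $j_0 = \epsilon^2 y + o(\epsilon^2)$ with
$\sup_{t \in \R} \| y(t) \|_{L^2} < \infty$. At order $\epsilon^2$, equation (\ref{j0}) reads
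$$
(\Box + m_0^2) y = \frac{a_1 - a_2}{2\mu} \left[ \Big( \frac{b_1}{a_1} - \frac{b_2}{a_2} \Big) \sin(\vartheta_1 - \vartheta_2)
+ \Big( \frac{b_1}{a_1} + \frac{b_2}{a_2} \Big) \sin(\vartheta_1 + \vartheta_2) \right].
$$
Solutions of the homogeneous equation are bounded in $L^2$. The second forcing term has a bounded response, because
$(a_1+a_2)(b_1+b_2) \neq m_0^2$. The first forcing term is non-zero and is annihilated by $\Box + m_0^2$.
Its response is a non-zero multiple of $t \cos(\vartheta_1 - \vartheta_2)$. This contradicts the boundedness of $y$.
\end{proof}

The Wess--Zumino term is what makes such a coupling compatible with a positive second energy.

\begin{proposition}
\label{prop-nogo}
Consider the Lagrangian $\frac12 \mathsf{g}(\partial_+ \Phi,\partial_- \Phi) - V(\Phi)$, where $\mathsf{g}$ is a smooth pseudo-Riemannian metric
on the target and $V$ is smooth. Suppose that
$$
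\int_{\R/\ell\Z} \left[ Q_+(\partial_+ \Phi,\partial_+ \Phi) + Q_-(\partial_- \Phi,\partial_- \Phi) + U(\Phi) \right] dx
$$
is conserved for all smooth solutions, where $Q_{\pm}$ are smooth positive definite symmetric tensors and $U$ is smooth.
Then, near each point of the target, the Lagrangian is the difference of two Lagrangians with positive kinetic energy that depend on disjoint sets of fields.
\end{proposition}

\begin{proof}
Let $\nabla$ be the Levi-Civita connection of $\mathsf{g}$, and put $u = \partial_+ \Phi$, $v = \partial_- \Phi$.
The time derivative of the functional is the integral of
$$
(\nabla_v Q_+)(u,u) + (\nabla_u Q_-)(v,v) - 2Q_+(u,\grad V) - 2Q_-(v,\grad V) + dU(\Phi_t).
$$
The integral vanishes for all data. Varying $\Phi_t$ shows that the integrand is independent of $\Phi_t$.
Its cubic part therefore depends only on $u - v$. It vanishes for $v = 0$, hence identically.
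The two cubic terms have different degrees in $u$, so $\nabla Q_{\pm} = 0$. The linear part gives $dU = 2Q(\grad V,\cdot)$, where $Q = Q_+ + Q_-$.

The endomorphism $P = \mathsf{g}^{-1} Q$ is parallel and is symmetric with respect to $Q > 0$. It is thus diagonalizable, with constant non-zero real eigenvalues.
Its positive and negative spectral subspaces are parallel and orthogonal, and $\mathsf{g}$ is positive on the first and negative on the second.
By the local de Rham theorem, $\mathsf{g}$ is a product metric with these factors. Finally, $\nabla^2 U(X,Y) = 2 \nabla^2 V(X,PY)$ is symmetric in $X$ and $Y$.
So $\nabla^2 V(X,Y) = 0$ for eigenvectors with different eigenvalues, and $V$ is a sum of functions on the two factors.
\end{proof}

\begin{remark}
With two fields, $d\beta = 0$ and a Wess--Zumino term does not affect the equations. In two or more space dimensions, Lorentz invariance
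allows no such term among those quadratic in first derivatives, and Proposition \ref{prop-nogo} applies to solutions that depend on one coordinate.
Three fields and one space dimension are therefore the minimal setting for a functional of this type.
\end{remark}

\section{$H^2$ stability of the vacuum for constant kinetic terms}

We now consider two fields with
\begin{equation}
\label{Toda-L}
\mathcal{L} = \tfrac12 \partial_+ u \, \partial_- u - \tfrac12 \partial_+ v \, \partial_- v - W, \qquad W = e^u \cos v + e^{-u} - 2.
\end{equation}
The equations are
\begin{equation}
\label{Toda}
\Box u = e^{-u} - e^u \cos v, \qquad \Box v = -e^u \sin v.
\end{equation}
The ordinary field $u$ has mass $\sqrt2$ and the ghost $v$ has mass $1$. This is the affine Toda theory of type $C_2^{(1)}$ \cite{MOP}
with one field taken imaginary. Reality conditions of this kind were studied by Evans \cite{Evans}.
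In view of Proposition \ref{prop-nogo}, we use a conserved quantity with more derivatives than the Hamiltonian, as in \cite{PS}.

\begin{theorem}
\label{theorem-Toda}
Let $\Omega$ be the line or a circle, and put $Y = \| (u,v) \|_{H^2(\Omega)} + \| (u_t,v_t) \|_{H^1(\Omega)}$.
There are $\delta, C > 0$ such that every solution of (\ref{Toda}) with $Y(0) \leq \delta$ is global and satisfies $Y(t) \leq C Y(0)$ for all $t \in \R$.
\end{theorem}

\begin{proof}
Put $p = \partial_+ u$ and $q = \partial_+ v$, let a prime denote $\partial_+$, and define
\begin{align*}
T_+ &= (p')^2 + 2 (q')^2 + 3 q^2 p' + \tfrac14 (p^4 + 6 p^2 q^2 + q^4), \\
\Theta_+ &= e^{-u} p^2 + e^u (p^2 + 2q^2) \cos v + 4 e^u p q \sin v.
\end{align*}
For smooth solutions, $\partial_- p$ and $\partial_- q$ are given by (\ref{Toda}), and
$$
\partial_- p' = -p e^{-u} - e^u (p \cos v - q \sin v), \qquad \partial_- q' = -e^u (p \sin v + q \cos v).
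$$
Substitution shows that $-\partial_- T_+$ and $\partial_+ \Theta_+$ are both equal to
\begin{align*}
e^{-u} (2pp' - p^3) &+ e^u (2pp' + 4qq' + p^3 + 6pq^2) \cos v \\
&+ e^u (4p'q + 4pq' + 3p^2 q - 2q^3) \sin v.
\end{align*}
Define $T_-$ and $\Theta_-$ in the same way with $\partial_-$ in place of $\partial_+$. Then
$$
R = \int_{\Omega} (T_+ + \Theta_+ + T_- + \Theta_-) \, dx
$$
is conserved. We eliminate second time derivatives by means of (\ref{Toda}) and
$\partial_{\pm}^2 = \Box + 2\partial_x^2 \pm 2 \partial_t \partial_x$. In this way $R$ becomes a continuous functional on $H^2 \times H^1$.
By Theorem A and approximation, it is conserved for all solutions in this space.

For $Y \leq 1$, the embedding $H^1 \subset L^{\infty}$ gives $R = \mathcal{Q}_{\sqrt2}(u) + 2\mathcal{Q}_1(v) + O(Y^3)$, where
\begin{align*}
\mathcal{Q}_m(u) &= \sum_{\pm} \int_{\Omega} \left[ (2u_{xx} - m^2 u \pm 2u_{tx})^2 + m^2 (u_t \pm u_x)^2 \right] dx \\
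&= \int_{\Omega} \left( 8u_{xx}^2 + 10 m^2 u_x^2 + 2m^4 u^2 + 8u_{tx}^2 + 2m^2 u_t^2 \right) dx.
\end{align*}
Both fields enter with a positive sign. Hence $C^{-1} Y^2 \leq R \leq C Y^2$ for small $Y$.
Conservation of $R$ and continuity of $Y(t)$ give the bound, and the bound gives global existence.
\end{proof}

\begin{corollary}
\label{cor-PU}
There is a non-quadratic function $F$, real analytic near the origin, with
$$
F(w,\Box w) = \tfrac12 (\Box w + w)(\Box w + 2w) + O(|w|^3 + |\Box w|^3),
$$
such that the zero solution of the fourth-order theory with Lagrangian $F(w,\Box w)$ is Lyapunov stable, on the line and on every circle, in the norm
$\| (w,\Box w) \|_{H^2} + \| \partial_t (w,\Box w) \|_{H^1}$.
\end{corollary}

\begin{proof}
Put $w = u+v$ and $r = u-v$. Equations (\ref{Toda}) become $\Box w = -2W_r$ and $\Box r = -2W_w$, where
$W = \frac18(w^2 + 6wr + r^2) - \frac12 u v^2 + \dots$. Since $W_{rr}(0) \neq 0$, the equation $y = -2W_r$ has an analytic solution
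$r(w,y) = -2y - 3w + \dots$ near the origin. Set
$$
F(w,y) = -\tfrac12 y \, r(w,y) - W(w,r(w,y)).
$$
Its quadratic part is $\frac12 (y+w)(y+2w)$. Its cubic part is $\frac12 uv^2$ evaluated at $r = -2y-3w$, which is not zero.
We have $F_y = -r/2$ and $F_w = -W_w$. So the Euler--Lagrange equation $F_w + \Box F_y = 0$ is $\Box r = -2W_w$ with $r = r(w,\Box w)$,
and it is equivalent to (\ref{Toda}) near the origin. The map $(w,\Box w) \mapsto (u,v)$ is a local analytic diffeomorphism of $\R^2$ fixing the origin.
The stated norm is therefore equivalent to $Y$ when it is small, and Theorem \ref{theorem-Toda} applies.
\end{proof}

\begin{remark}
Smallness cannot be dropped in Theorem \ref{theorem-Toda}. For $v = \pi$ and $u = u(t)$, system (\ref{Toda}) becomes $u_{tt} = 2\cosh u$,
whose solutions blow up in finite time.
\end{remark}

\appendix
\section{Conserved quantities from the Lax pair}

Since $\partial_+ S = [S,J]$, equation (\ref{EL}) is equivalent to $[L,M] = 0$, where
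$$
L = \partial_+ + J + \lambda A, \qquad M = \partial_- - \lambda^{-1} S.
$$
We use a formal Riccati expansion, as in \cite{DrS,PS}. Put $a_3 = 0$ and fix $i \in \{1,2,3\}$.
We look for a vector series $\nu = \sum_{m \geq 0} \lambda^{-m} \nu_m$ and a scalar series $h = \sum_{m \geq 1} \lambda^{-m} h_m$ such that
$$
(L - \lambda a_i - h) \nu = 0,
$$
where $\nu_0$ is the $i$-th unit vector and the component $\nu^i$ equals $1$. This means
\begin{equation}
\label{Riccati}
h = (J\nu)^i, \qquad \lambda (a_i - a_l) \nu^l = \partial_+ \nu^l + (J\nu)^l - h \nu^l, \quad l \neq i.
\end{equation}
These equations determine $\nu_m$ and $h_m$ recursively as polynomials in $J, \partial_+ J, \dots$ with constant coefficients.
If $\partial_+^p J$ is given weight $p+1$, then $\nu_m$ has weight $m$ and $h_m$ has weight $m+1$.
For $m \geq 1$, the linear part of $\nu_m^l$ is $(a_i - a_l)^{-m} \partial_+^{m-1} J_{li}$. Hence
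\begin{equation}
\label{hm}
h_m = \sum_{l \neq i} (a_i - a_l)^{-m} J_{il} \, \partial_+^{m-1} J_{li} + \mbox{terms of degree at least three}.
\end{equation}

Let $\theta = \lambda^{-1} (S\nu)^i = \sum_{m \geq 1} \lambda^{-m} \theta_m$ and $y = (M + \theta) \nu$, so that $y^i = 0$.
From $[L,M] = 0$ we obtain
$$
(L - \lambda a_i - h) y = \omega \nu, \qquad \omega = \partial_- h + \partial_+ \theta.
$$
The $i$-th component gives $\omega = (Jy)^i$. The other components then show that $y = O(\lambda^{-p})$ implies $y = O(\lambda^{-p-1})$.
Thus $y = 0$ and $\omega = 0$ as formal series, that is,
\begin{equation}
\label{higher-laws}
\partial_- h_m + \partial_+ \theta_m = 0, \qquad m \geq 1.
\end{equation}
For $i = 3$ and $m = 1$, this is the first identity in (\ref{law-N}).

To obtain (\ref{Is}), we indicate the dependence on $i$ by a superscript, take $m = 2s+1$ and $(c_1,c_2,c_3) = (2,1,3)$, and set
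$$
I_s = -(-4)^{-s} \sum_{i=1}^3 c_i \int_{\Omega} \left( h_m^{(i)} + \theta_m^{(i)} \right) dx.
$$
By (\ref{higher-laws}), $I_s$ is conserved on the circle. We eliminate time derivatives using (\ref{EL}), (\ref{EL-K}) and $g_t = \frac12(gJ + Kg)$.
By induction, $\partial_+^p J$ equals $2^p \partial_x^p J$ plus monomials (\ref{monomial}) of weight at most $p-1$.
Therefore $\theta_m^{(i)}$ has weight at most $2s$, and replacing $\partial_+$ by $2\partial_x$ in $h_m^{(i)}$ produces errors of weight at most $2s$.
Since $J_{li} = -\eta_{ii} \eta_{ll} J_{il}$ and $m$ is odd, the quadratic terms of (\ref{hm}) contribute
$$
\sum_{i<l} \frac{\eta_{ii} \eta_{ll} (c_i - c_l)}{(a_i - a_l)^{2s+1}} \, \| \partial_x^s J_{il} \|_{L^2}^2.
$$
The numerators are $1$, $1$, $2$ for $(i,l) = (1,2)$, $(1,3)$, $(2,3)$. This is (\ref{Is}).

\section{Standard results used in the proofs}

The first result is the local theory for one-dimensional wave equations with a null form. See \cite{KT} for the method in the case of wave maps.

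\begin{theoremA}
Consider $\Box \Phi = \Gamma(\Phi)(\partial_+ \Phi,\partial_- \Phi) + F(\Phi)$, where $\Gamma(\Phi)$ is bilinear, $\Gamma$ and $F$ are smooth, and $F(0) = 0$.
For data in $H^1 \times L^2$ on the line or on a circle, there is a unique solution in $C([-T,T];H^1) \cap C^1([-T,T];L^2)$ with $\Box \Phi \in L^2_{t,x}$,
where $T > 0$ depends only on the norm of the data. The solution depends continuously on the data, higher regularity persists,
and the solution in a characteristic triangle is determined by the data on its base.
\end{theoremA}

We recall the reason. Let $\Phi^{\pm}(y) = \sup_{|t| \leq T} |\partial_{\pm} \Phi(t,y \mp t)|$.
Integration along characteristics and the change of variables $(t,x) \mapsto (x+t,x-t)$ give, for $T \leq 1$,
$$
\| \Phi^{\pm} \|_{L^2} \leq \| \partial_{\pm} \Phi(0) \|_{L^2} + C T^{1/2} \| \Box \Phi \|_{L^2_{t,x}}, \qquad
\big\| |\partial_+ \Phi| |\partial_- \Psi| \big\|_{L^2_{t,x}} \leq C \| \Phi^+ \|_{L^2} \| \Psi^- \|_{L^2}.
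$$
Together with $H^1 \subset L^{\infty}$, these estimates make the Picard iteration a contraction for small $T$.
The other assertions follow by applying them to derivatives, and to differences of solutions on characteristic triangles.

\begin{theoremB}[\cite{HPW}]
Let $\chi - \chi_* \in H^1(\R)$, $\chi_t \in L^2(\R)$ and $d = \inf_y \| \chi - \chi_*(\cdot + y) \|_{H^1}$.
There are $\varepsilon, C > 0$, depending only on $m_0$, such that $d \leq \varepsilon$ implies
$$
C^{-1} \left( d^2 + \| \chi_t \|_{L^2}^2 \right) \leq H_{\rm sG} - 2m_0 \leq C \left( d^2 + \| \chi_t \|_{L^2}^2 \right).
$$
\end{theoremB}

This expresses the fact that $\chi_*$ is a critical point of $H_{\rm sG}$ whose Hessian
$-\partial_x^2 + m_0^2 (1 - 2 \operatorname{sech}^2 (m_0 x))$ has the simple eigenvalue $0$, with eigenfunction $\chi_*'$,
and no other spectrum below $m_0^2$.

\end{document}
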